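# Full Abstraction for Affine Signal Flow Graphs from One Linear System

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bonchi, Piedeleu, Sobociński and Zanasi proved that, in the affine signal flow calculus, two circuits are contextually equivalent exactly when they have the same denotation. We give a short, elementary proof over an arbitrary field. A circuit without boundary is a finite linear system with polynomial coefficients. Clearing denominators in a solution yields an infinite computation, and clearing denominators in a proof of inconsistency shows that there is none. The same argument shows that $2r+1$ steps suffice to observe such a circuit when it has $r$ registers.

**Keywords:** signal flow graphs · contextual equivalence · full abstraction · linear difference equations

## 1 Introduction

A network of components can be read as a machine that runs, or as a list of constraints on the quantities that its components share. The second reading underlies Mason's signal flow graphs [9] and Willems' behavioural control theory [11]. Programming language semantics has a standard test of whether two such readings agree, namely *full abstraction*: two programs should have the same meaning just when no surrounding program can tell them apart.

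For the *affine signal flow calculus*, full abstraction is the main theorem of Bonchi, Piedeleu, Sobociński and Zanasi [3]. Circuits denote affine relations over the field $\mathsf k(x)$ of polynomial fractions, and a context observes whether an infinite computation is possible. Their proof compares the two semantics of all circuits. It builds a prop $\mathsf{Traj}$ of sets of trajectories and shows that the operational semantics is a morphism into it, which involves aligning computations that start at different times. It then factors this morphism through affine relations over the field of Laurent series:

$$\mathsf{ACirc}\longrightarrow \mathsf{ARel}_{\mathsf k(x)}\longrightarrow \mathsf{ARel}_{\mathsf k((x))}\longrightarrow \mathsf{Traj}.$$

Each of these maps must preserve composition. For the middle one, this means that extension of scalars commutes with relational composition. Finally, separating contexts are obtained from the fullness theorem of [5].

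We show that all of these steps can be dropped. Only circuits without boundary are ever observed, and if we keep the internal signals of such a circuit as unknowns, both semantics ask whether one system $Mw=b$ is solvable. Linear algebra provides either an identity $Mp=qb$ or identities $yM=0$, $yb=q$, where all entries are polynomials and $q\neq0$. Polynomial identities remain valid when $x$ is read as a delay. The first alternative then produces a computation and the second forbids one. We need neither a compositional trajectory semantics nor a translation between semantic domains. The separating contexts are written down directly.

The equivalence of contextual and denotational equality is proved from the definitions. To restate denotational equality as provability in the theory $\mathsf{aIH}$ we quote, as [3] does, the earlier axiomatisation theorem of [2]. That theorem does not involve computations or contexts, and it is used for nothing else.

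*Related work.* The linear calculus is due to Bonchi, Sobociński and Zanasi [5,6] and, independently, Baez and Erbele [1]. The closest work is [3], which contains the only earlier proof of the theorem that we know. We retain its outer plan: establish adequacy, then use contexts that test for a single point. Our tools are classical. Reading a diagram as a conjunction of constraints is familiar from [4,11]. The action of polynomials on sequences is standard in control theory, and Fong, Sobociński and Rapisarda [8] apply it to linear circuits. Circuits that multiply by a polynomial appear in [5,8]. Refuting a system by a left annihilator is the easy half of the "fundamental principle" for linear systems [10]. Comfort and de Felice [7] study in much greater generality how finite observations determine infinite behaviour; we obtain an explicit bound for the particular observation of [3].

*Outline.* Section 2 recalls the calculus. Section 3 associates a linear system with a circuit, and Section 4 proves full abstraction. Section 5, which the main proof does not use, bounds the length of observations.

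## 2 Background: Affine Circuits and their Semantics

The definitions are those of [3], with names in place of pictures. Fix a field $\mathsf k$.

### 2.1 Syntax

A constant of sort $(n,m)$ has $n$ left ports and $m$ right ports. We list each constant with equations between its left values $u$ and its right values $v$.

| Constant | Sort | Equations |
|---|---|---|
| $\mathsf{copy}$ | $(1,2)$ | $v_1=u,\ v_2=u$ |
| $\mathsf{del}$ | $(1,0)$ | none |
| $\mathsf{add}$ | $(2,1)$ | $v=u_1+u_2$ |
| $\mathsf{zero}$ | $(0,1)$ | $v=0$ |
| $\mathsf{amp}_a$, for $a\in\mathsf k$ | $(1,1)$ | $v=au$ |
| $\mathsf{reg}$ | $(1,1)$ | $v=xu$ |
| $\mathsf{one}$ | $(0,1)$ | $v=1$ |
| $\mathsf{id}$ | $(1,1)$ | $v=u$ |
| $\mathsf{swap}$ | $(2,2)$ | $v_1=u_2,\ v_2=u_1$ |
| $\mathsf{nil}$ | $(0,0)$ | none |

Each constant $\gamma$ in the first seven rows has a mirror image $\gamma^{\mathrm{op}}$. This is a further constant, with left and right exchanged in its sort and equations.

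*Circuits* are the terms built from constants by two operations. From $c:(n,l)$ and $d:(l,m)$ we form $c;d:(n,m)$. From $c:(n,m)$ and $d:(n',m')$ we form $c\oplus d:(n+n',m+m')$. A circuit of sort $(0,0)$ is *closed*. We argue on terms, so the results also apply to the string diagrams that they represent.

### 2.2 Denotational Semantics and Axiomatisation

A circuit $c:(n,m)$ denotes a relation $[\![c]\!]\subseteq\mathsf k(x)^n\times\mathsf k(x)^m$. A constant denotes the solution set of its equations, and the operations are interpreted by

$$
\begin{aligned}
R;S&=\{(u,v)\mid \exists z.\ (u,z)\in R,\ (z,v)\in S\},\\
R\oplus S&=\{((u,u'),(v,v'))\mid (u,v)\in R,\ (u',v')\in S\}.
\end{aligned}\tag{1}
$$

Write $c=_{\mathsf{aIH}}d$ for provable equality in the theory of affine interacting Hopf algebras [2]. The axiomatisation theorem of [2] states that, for circuits of the same sort,

$$[\![c]\!]=[\![d]\!]\iff c=_{\mathsf{aIH}}d.\tag{2}$$

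### 2.3 Operational Semantics

A *register* is an occurrence of $\mathsf{reg}$ or $\mathsf{reg}^{\mathrm{op}}$. A *state* of a circuit stores an element of $\mathsf k$ in each register. A transition of $c:(n,m)$ at time $t\in\mathbb Z$ goes from one state to another and has a label $(u,v)\in\mathsf k^n\times\mathsf k^m$. Put $\delta(0)=1$ and $\delta(t)=0$ for $t\ne0$. The transitions at time $t$ are as follows.

- If $\mathsf{reg}$ stores $a$, it has a transition labelled $(u,a)$ for every $u$, after which it stores $u$.
- The constant $\mathsf{one}$ has the single transition with $v=\delta(t)$.
- Their mirror images obey the same rules with left and right exchanged.
- Every other constant has one transition for each solution of its equations over $\mathsf k$.
- In $c;d$ and $c\oplus d$, both components make a transition at time $t$, and their labels combine as in (1).

A *computation from* $t_0\le0$ is a sequence of consecutive transitions at times $t_0,t_0+1,\dots$, beginning in the state where every register stores $0$. For closed $c$, we write $c{\uparrow}$ if $c$ has an infinite computation from some $t_0\le0$.

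## 3 Circuits as Linear Systems

By the *ports* of a circuit we mean the ports of all occurrences of constants in it. Each subterm $d;d'$ *links* the right boundary ports of $d$, in order, to the left boundary ports of $d'$. The ports that remain unlinked form the boundary of the circuit.

**Lemma 1.** *Let $X$ be a set. Give each occurrence of a constant in $c$ a relation over $X$ of the appropriate sort, and let $R$ be the result of evaluating $c$ by (1). Then $(u,v)\in R$ if and only if the ports of $c$ can be given values in $X$ so that the boundary reads $(u,v)$, linked ports agree, and the relation of each occurrence holds.*

*Proof.* By induction on $c$. For a constant there is nothing to prove. A valid assignment for $d\oplus d'$ is a pair of valid assignments, one for $d$ and one for $d'$. For $d;d'$ it is such a pair that agrees on the shared boundary. These are the two clauses of (1). ∎

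Now let $c$ be closed. Take one unknown for each port, the tabulated equations for each occurrence of a constant, and one equality for each link. This is the *system of* $c$:

$$Mw=b.$$

The matrix $M$ has entries in $\mathsf k[x]$. The column $b$ has entry $1$ in the rows contributed by $\mathsf{one}$ and $\mathsf{one}^{\mathrm{op}}$, and $0$ elsewhere.

A *signal* is a function $s:\mathbb Z\to\mathsf k$. Signals form a $\mathsf k[x]$-module in which $x$ acts as a delay: for $q=\sum_i q_ix^i$,

$$(qs)(t)=\sum_i q_i\,s(t-i).$$

In particular, $q\delta$ is the sequence of coefficients of $q$. Polynomial matrices act on columns of signals in the usual way. For a polynomial column $p$, we write $ps$ for the column obtained by applying each entry of $p$ to $s$.

**Lemma 2.** *Let $c$ be a closed circuit with system $Mw=b$.*

*(a) $[\![c]\!]\ne\emptyset$ if and only if $Mw=b$ has a solution over $\mathsf k(x)$.*

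*(b) For $t_0\le0$, the circuit $c$ has an infinite computation from $t_0$ if and only if $Mw=b\delta$ has a solution in signals that vanish at all times $t<t_0$.*

*Proof.* Part (a) is Lemma 1 with $X=\mathsf k(x)$.

For (b), fix a time $t$ and two states. The labels of the transitions between these states at time $t$ form a relation, built by (1) from the corresponding relations of the constants. By Lemma 1 with $X=\mathsf k$, such a transition exists exactly when some assignment $w(t)$ of values to ports respects the links and the transition rule of every constant.

Given an infinite computation from $t_0$, choose such a $w(t)$ for each $t\ge t_0$, and put $w(t)=0$ for $t<t_0$. Consider a register, with its ports named so that its equation is $v=xu$. At time $t\ge t_0$ it stores $u(t-1)$: at $t_0$ both values are $0$, and afterwards this is its update rule. Its transition at time $t$ therefore requires $v(t)=u(t-1)$. The rules for $\mathsf{one}$ and its mirror image require the value $\delta(t)$ at their port. The other constants and the links impose their own equations at time $t$. Together, these conditions say precisely that $(Mw)(t)=b\,\delta(t)$. For $t<t_0$, both sides of this equation are $0$.

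Conversely, given a solution $w$ that vanishes before $t_0$, let each register store $u(t-1)$ at time $t$. All registers then store $0$ at $t_0$. By the same comparison of rules with equations, $w(t)$ witnesses a transition from the state at time $t$ to the state at time $t+1$, for every $t\ge t_0$. ∎

## 4 Contextual Equivalence and Full Abstraction

A *context* $C[-]$ for the sort $(n,m)$ is a closed term with exactly one occurrence of a hole of that sort. Filling the hole with $c$ gives the closed circuit $C[c]$.

**Definition 1** ([3])**.** Circuits $c,d:(n,m)$ are *contextually equivalent*, written $c\equiv d$, if $C[c]{\uparrow}\iff C[d]{\uparrow}$ for every context $C[-]$.

**Theorem 1 (Full abstraction [3]).** *For all circuits $c,d$ of the same sort,*

$$c\equiv d\iff[\![c]\!]=[\![d]\!]\iff c=_{\mathsf{aIH}}d.$$

We first show that $\uparrow$ detects nonemptiness of the denotation, and then that contexts can test for individual points.

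### 4.1 Solutions and Refutations

**Proposition 1 (Adequacy).** *For a closed circuit $c$, we have $c{\uparrow}$ if and only if $[\![c]\!]\neq\emptyset$.*

*Proof.* Let $Mw=b$ be the system of $c$.

Suppose that $[\![c]\!]\ne\emptyset$. By Lemma 2(a), the system has a solution over $\mathsf k(x)$. Clearing denominators gives a polynomial column $p$ and a polynomial $q\neq0$ with

$$Mp=qb.\tag{3}$$

Let $q_j$ be the lowest nonzero coefficient of $q$. Define a signal $s$ by $s(t)=0$ for $t<-j$ and, recursively,

$$s(t-j)=q_j^{-1}\Big(\delta(t)-\sum_{i>j}q_i\,s(t-i)\Big)\qquad(t=0,1,2,\dots).$$

Then $qs=\delta$. The signals $w=ps$ vanish before $-j$, and

$$Mw=(Mp)s=b(qs)=b\delta.$$

Hence $c{\uparrow}$ by Lemma 2(b).

Suppose instead that $[\![c]\!]=\emptyset$. By Lemma 2(a), $b$ lies outside the column space of $M$ over $\mathsf k(x)$. Some linear functional therefore vanishes on the columns of $M$ but not on $b$. Clearing denominators gives a polynomial row $y$ and a polynomial $q\ne0$ with

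$$yM=0,\qquad yb=q.\tag{4}$$

If signals $w$ satisfied $Mw=b\delta$, then

$$q\delta=y(b\delta)=(yM)w=0,$$

so every coefficient of $q$ would be zero. By Lemma 2(b), $c$ has no infinite computation. ∎

*Example 1.* After merging linked ports, $\mathsf{one};\mathsf{reg}^{\mathrm{op}};\mathsf{del}$ has the equations $w_1=1$ and $w_1-xw_2=0$. Here (3) holds with $p=(x,1)^T$ and $q=x$, which gives an infinite computation from time $-1$.

The circuit $\mathsf{one};\mathsf{reg};\mathsf{zero}^{\mathrm{op}}$ has the equations $w_1=1$, $w_2-xw_1=0$ and $w_2=0$. The row $y=(x,1,-1)$ combines them into $0=x$. Accordingly, this circuit is stuck at time $1$.

### 4.2 Proof of Full Abstraction

Extend mirroring to all circuits by

$$(c;d)^{\mathrm{op}}=d^{\mathrm{op}};c^{\mathrm{op}},\qquad (c\oplus d)^{\mathrm{op}}=c^{\mathrm{op}}\oplus d^{\mathrm{op}},\qquad(\gamma^{\mathrm{op}})^{\mathrm{op}}=\gamma,$$

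leaving $\mathsf{id}$, $\mathsf{swap}$ and $\mathsf{nil}$ fixed. By (1), $[\![c^{\mathrm{op}}]\!]$ is the converse of $[\![c]\!]$.

**Lemma 3.** *For each $(u,v)\in\mathsf k(x)^n\times\mathsf k(x)^m$ there is a context $C_{u,v}[-]$ such that, for all $c:(n,m)$,*

$$[\![C_{u,v}[c]]\!]\ne\emptyset\iff(u,v)\in[\![c]\!].$$

*Proof.* Call $f\in\mathsf k(x)$ *definable* if some circuit $A_f$ denotes $\{(z,fz)\mid z\in\mathsf k(x)\}$. The constants $\mathsf{amp}_a$ and $\mathsf{reg}$ define $a\in\mathsf k$ and $x$. If $f$ and $g$ are definable, then the circuits

$$A_f;A_g,\qquad\mathsf{copy};(A_f\oplus A_g);\mathsf{add},\qquad A_f^{\mathrm{op}}$$

define $fg$, $f+g$ and, when $f\ne0$, $1/f$. So every fraction is definable.

Let $P_u=(\mathsf{one};A_{u_1})\oplus\dots\oplus(\mathsf{one};A_{u_n})$, read as $\mathsf{nil}$ if $n=0$. This circuit has sort $(0,n)$, and $u$ is the only right value in its denotation. Take $C_{u,v}[-]=P_u;-;P_v^{\mathrm{op}}$. ∎

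*Proof of Theorem 1.* If $[\![c]\!]=[\![d]\!]$, then $[\![C[c]]\!]=[\![C[d]]\!]$ for every context, since denotations are defined by recursion on terms. Proposition 1 gives $c\equiv d$.

If $c\equiv d$, then Lemma 3 and Proposition 1 give, for every $(u,v)$,

$$(u,v)\in[\![c]\!]\iff C_{u,v}[c]{\uparrow}\iff C_{u,v}[d]{\uparrow}\iff(u,v)\in[\![d]\!].$$

Thus $[\![c]\!]=[\![d]\!]$. The remaining equivalence is (2). ∎

## 5 Finite Observations

In Example 1, the polynomial $q$ records how early a computation must start, or how soon it must fail. Bounding its degree turns $\uparrow$ into a finite test.

**Theorem 2.** *Let $c$ be a closed circuit with $r$ registers. Then $c{\uparrow}$ if and only if $c$ has a computation with transitions at the $2r+1$ times $-r,\dots,r$.*

*Proof.* Only $r$ rows of the augmented matrix $[M\mid b]$ involve $x$, and their entries have degree at most $1$. Every nonzero minor of $[M\mid b]$ therefore has degree at most $r$. Let $\rho$ be the rank of $M$ over $\mathsf k(x)$. By Proposition 1 and Lemma 2(a), $c{\uparrow}$ holds exactly when $Mw=b$ is solvable over $\mathsf k(x)$.

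Suppose that it is solvable. Choose a nonzero minor $q$ of $M$ of order $\rho$, with $q=1$ if $\rho=0$. The columns of $M$ used by this minor span the column space, so some solution is supported on them. Cramer's rule writes that solution as $p/q$ with $p$ polynomial. Thus (3) holds with $\deg q\le r$, and the signals constructed in Proposition 1 vanish before $-r$. Lemma 2(b) gives an infinite computation from $-r$.

Suppose that it is unsolvable. Then $[M\mid b]$ has a nonzero minor $q$ of order $\rho+1$, which must use the column $b$. Expanding along that column writes $q=yb$, where $y$ consists of cofactors padded with zeros. Substituting any column of $M$ for $b$ makes the determinant vanish, because $M$ has rank $\rho$. Hence $yM=0$.

If a computation made a transition at time $r$, the proof of Lemma 2(b), stopped at that time, would give signals $w$ such that $b\delta-Mw$ vanishes at all times $t\le r$. The action of a polynomial uses only present and past values, so $y(b\delta-Mw)=q\delta$ would vanish at these times too. This is impossible, since $q\ne0$ and $\deg q\le r$. ∎

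Both endpoints are sharp. Let powers denote repeated sequential composition. The circuit $\mathsf{one};(\mathsf{reg}^{\mathrm{op}})^r;\mathsf{del}$ has an infinite computation, but it can make a transition at time $0$ only if its last port carried $1$ at time $-r$. The circuit $\mathsf{one};\mathsf{reg}^r;\mathsf{zero}^{\mathrm{op}}$ makes every transition before time $r$ and is then stuck.

## 6 Conclusion and Future Work

Full abstraction for the affine signal flow calculus follows from the fact that a finite linear system has either a solution or a refutation. Both can be written with polynomials, which act on fractions and on signals alike. The degrees of these polynomials also bound how long a circuit must be observed.

The authors of [3] propose Petri nets, where $\mathbb N$ replaces the field, as a next case to study. Lemma 1 applies there unchanged, but the alternative between (3) and (4) does not. Extending the present argument would require a suitable notion of refutation for that setting.
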